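\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
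\newcommand{\BK}{\mathrm{BK}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tr}{\mathrm{tr}}

\subjclass{11F11, 11F80, 14C15}
\keywords{Heegner cycles, Kolyvagin's conjecture, level raising, non-ordinary primes}

\begin{document}

\title[A short proof of Kolyvagin's conjecture]{A short proof of Kolyvagin's conjecture for modular forms at non-ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Da Ronche proved that the Kolyvagin classes derived from the Heegner cycles of a newform do not all vanish modulo a non-ordinary prime. We give a shorter proof under the same hypotheses. The main observation is that a non-zero system of Kolyvagin classes has non-zero localization at every admissible prime. Non-vanishing therefore descends along any chain of level raisings. The triangulation of Selmer groups, the separate treatment of parity and of rank one, and signed Selmer groups are no longer needed.
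\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kolyvagin conjectured in \cite{Kol} that the cohomology classes which he derived from the Heegner points of an elliptic curve are not all zero. Zhang \cite{Zh} established this for a large class of ordinary primes, using the congruences of Bertolini and Darmon \cite{BD}. For Heegner cycles in higher weight, his method was carried out at ordinary primes by Wang \cite{Wang} in Selmer rank one and by Longo, Pati and Vigni \cite{LPV} in any rank. Da Ronche \cite{DR} then treated non-ordinary primes. In weight two, Sweeting \cite{Sw} has extended Zhang's method, and there is a second approach through anticyclotomic main conjectures \cite{BCGS,Kim,LZ}. To our knowledge, the proof in \cite{DR} is the only one available for non-ordinary forms of higher weight. The purpose of this article is to give a simpler one.

\subsection{Setting}

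Let $f\in S_k(\Gamma_0(N))$ be a newform of even weight $k\geq2$ and level $N\geq3$. Let $K$ be an imaginary quadratic field whose discriminant $D_K$ is prime to $N$, and factor $N=N^+N^-$ into its split and inert parts. Fix a prime $p\nmid 6N$ that splits in $K$ and an isomorphism $\mathbb{C}\cong\overline{\Q}_p$, and suppose that $a_p(f)$ is not a unit.

Let $E/\Q_p$ be a finite extension containing the coefficients of $f$, with valuation ring $\cO$, uniformizer $\varpi$ and residue field $\F$. For a newform $g$ with coefficients in $E$, we write $(\rho_g,V_g)$ for the self-dual twist of its Galois representation, $T_g$ for a stable lattice and $A_g$ for $V_g/T_g$. The determinant of $\rho_g$ is the cyclotomic character. We put
$$W:=T_f/\varpi T_f .$$

\subsection{Main result}

The hypotheses are those of \cite{DR}, and they are in force throughout.

\begin{assumption}\label{ass}~
\begin{enumerate}[label=\textup{(H\arabic*)}]
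\item\label{H1} $N^+$ is square-free.
\item\label{H2} $N^-$ is a product of an even number of distinct primes.
\item\label{H3} $p>k+1$ and $|(\F_p^\times)^{k-1}|>5$; in particular $p\geq7$.
\item\label{H4} $\SL_2(\Z_p)\subset\rho_f(G_\Q)$.
\item\label{H5} Every prime factor of $N^+$ ramifies in $W$.
\item\label{H6} Every prime factor $q$ of $N^-$ with $q^2\equiv1\bmod p$ ramifies in $W$.
\item\label{H7} Some prime factor of $N$ ramifies in $W$.
\item\label{H8} $W$ is absolutely irreducible over $\Q_p(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$.
\item\label{H9} The sign $q^{1-k/2}a_q(f)$ equals $-1$ for some prime $q\mid N^+$, or it takes both values $\pm1$ on the primes $q\mid N^-$.
\end{enumerate}
\end{assumption}

Heegner cycles give rise to classes $\kappa_f(M,c)\in H^1(K,T_f/\varpi^MT_f)$, where $c$ is a square-free product of Kolyvagin primes (see Section \ref{sec:classes}). Kolyvagin's conjecture asserts that the set $\kappa_f$ of these classes is not $\{0\}$.

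\begin{theorem}\label{main}
Under Assumption \ref{ass}, the integer $r:=\dim_\F\Sel_{\BK}(K,W)$ is odd, and $\kappa_f(1,c)\neq0$ for some product $c$ of at most $r-1$ distinct Kolyvagin primes. In particular, $\kappa_f\neq\{0\}$.
\end{theorem}

This contains the main theorem of \cite{DR} in its strict form, that is, modulo $\varpi$. For $r=1$ it says that $\kappa_f(1,1)\neq0$, which is the rank one theorem of \cite{DR}. Indeed, the residual Selmer group used there equals $\Sel_{\BK}(K,W)$: see \cite[Proposition 2.14]{HL} for the condition at $p$ and the proof of Lemma \ref{compare} for the conditions at $N^-$.

\subsection{Strategy of proof}

Raising the level of $f$ by a product $m$ of admissible primes gives a newform $f_m$. It has Kolyvagin classes $\kappa_m(c)$ if $m$ has an even number of prime factors, and derived theta values $\lambda_m(c)\in\F$ otherwise. The proof has three steps.
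\begin{enumerate}
\item We choose $n=\ell_1\cdots\ell_r$ so that the Selmer group of $f_n$ is zero.
\item The Tamagawa number formula in rank zero shows that $r$ is odd and $\lambda_n(1)\neq0$.
\item We remove the primes $\ell_i$ one at a time, keeping the system non-zero. The reciprocity laws pass from $\lambda_{m}$ to $\kappa_{m/\ell}$. They also pass from $\kappa_m$ to $\lambda_{m/\ell}$, provided that some $\kappa_m(c)$ is non-zero locally at $\ell$. Proposition \ref{key} shows that this proviso holds whenever the system $\kappa_m$ is non-zero.
\end{enumerate}

The first two steps follow ideas of \cite{Zh,Wang,DR}. We work with Bloch--Kato conditions only, which removes the signed Selmer groups of \cite{DR} and their control and comparison lemmas.

The main simplification is in the third step. In \cite{Zh,LPV,DR} the proviso is verified for specially chosen primes $\ell$. This is done by building a triangular basis of Kolyvagin classes for a Selmer group, bounding the Selmer group relaxed along the base locus, and comparing the dimensions of eigenspaces in two cases. We prove it directly for every admissible $\ell$, with no information on the size of any Selmer group. The device of pairing a Kolyvagin class with a class that is unrestricted at one prime is due to Kolyvagin (see \cite[\S5]{McC}). Zhang iterates it at Kolyvagin primes to obtain his triangulation. Our observation is that it suffices to apply it once, at $\ell$ itself.

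The deep inputs are the same as in \cite{DR}, and we do not reprove them. They are level raising, the Euler system relations, the reciprocity laws, the special value and period formulas, and Wan's theorem in rank zero. Each is stated where it is needed. No result proved in \cite{DR} is used.

\subsection{Structure of the paper}

Sections \ref{sec:selmer}--\ref{sec:classes} contain standard material on Selmer groups, Shimura curves, periods and Kolyvagin classes. We include proofs of the auxiliary lemmas, since they are often stated in the literature under an ordinarity hypothesis. The three steps above are carried out in Section \ref{sec:proof}.

\subsection{Notation}
\begin{itemize}
\item $\nu(n)$ is the number of prime factors of $n$.
\item $\tau$ is the non-trivial automorphism of $K$, and $x^\pm:=(x\pm\tau x)/2$. A class $x$ is an \emph{eigenclass of sign} $\epsilon$ if $\tau x=\epsilon x$.
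\item $\epsilon_K$ is the quadratic character of $K$, and $g^K:=g\otimes\epsilon_K$.
\item For a rational prime $q$, we write $I_q$ for an inertia group and $\phi_q$ for an arithmetic Frobenius. We put $H^1(K_q,-):=\bigoplus_{v\mid q}H^1(K_v,-)$ and denote the localization map by $\loc_q$.
\item $K[c]$ is the ring class field of conductor $c$, and $\cG_c:=\Gal(K[c]/K)$. An inert prime not dividing $c$ splits completely in $K[c]/K$.
\end{itemize}
Theorem \ref{main} is unaffected by a finite extension of $E$, and its proof involves finitely many newforms. We enlarge $E$ to contain their coefficients.

\section{Selmer groups}\label{sec:selmer}

\subsection{Local conditions}

Since $\det W=\F(1)$, local duality gives a perfect, symmetric, $\tau$-invariant pairing $\langle\cdot,\cdot\rangle_q$ on $H^1(K_q,W)$. A subspace is \emph{Lagrangian} if it equals its orthogonal complement.

Let $g$ be a newform and $L/\Q_q$ a finite extension. The subspace $H^1_\fin(L,V_g)$ consists of the unramified classes if $q\neq p$ and of the crystalline classes if $q=p$. Its preimage $H^1_\fin(L,T_g)$ and its image $H^1_\fin(L,A_g)$ define the Bloch--Kato Selmer groups $\Sel_\BK$ of $T_g$ and $A_g$. If $T_g/\varpi T_g\cong W$, we put
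$$\cL_g(L):=\text{the image of }H^1_\fin(L,T_g)\text{ in }H^1(L,W).$$
This is also the preimage of $H^1_\fin(L,A_g)$, and it is Lagrangian by \cite[Proposition 3.8]{BK}.

\begin{definition}
Let $q,\ell\nmid Np$ be primes that are inert in $K$.
\begin{itemize}
\item $q$ is a \textbf{Kolyvagin prime} if $\varpi$ divides $q+1$ and $a_q(f)$, that is, if $\phi_q$ has eigenvalues $1$ and $-1$ on $W$.
\item $\ell$ is an \textbf{admissible prime} if $\ell^2\not\equiv1\bmod p$ and $\phi_\ell$ has eigenvalues $\epsilon_\ell$ and $\epsilon_\ell\ell$ on $W$ for some sign $\epsilon_\ell$.
\end{itemize}
\end{definition}

The two sets of primes are disjoint. From now on $c$ denotes a square-free product of Kolyvagin primes, and $m,n$ denote square-free products of admissible primes. The empty product is allowed.

For a Kolyvagin prime $q$, let $L_q/K_q$ be the abelian extension with norm group $\Q_q^\times(1+q\cO_{K_q})$. It is cyclic and totally ramified of degree $q+1$, and it contains the completions of $K[c]$ above $q$. Put
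$$H^1_\tr(K_q,W):=\ker\bigl(H^1(K_q,W)\to H^1(L_q,W)\bigr).$$
For an admissible prime $\ell$ we have $W=\F\oplus\F(1)$ over $K_\ell$, and we put
$$H^1_\ord(K_\ell,W):=H^1(K_\ell,\F(1)).$$

\begin{lemma}\label{local}~
\begin{enumerate}[label=\textup{(\alph*)}]
\item For a Kolyvagin prime $q$, the space $H^1(K_q,W)$ is the direct sum of the $\tau$-stable Lagrangians $H^1_\unr$ and $H^1_\tr$. Non-zero eigenclasses of the same sign, one in each summand, pair non-trivially.
\item For an admissible prime $\ell$, the space $H^1(K_\ell,W)$ is the direct sum of the Lagrangian lines $H^1_\unr$ and $H^1_\ord$, and $\tau$ acts on all of it as $\epsilon_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $G_{K_q}$ acts trivially on $W$. A basis of $\Hom(G_{K_q},\F_p)$ is given by an unramified character $\chi_0$ and a character $\chi_1$ of $\Gal(L_q/K_q)$. The two summands are $\chi_0\otimes W$ and $\chi_1\otimes W$, and they are isotropic because $\chi_i\cup\chi_i=0$. As a character of $K_q^\times$, $\chi_1$ is trivial on $\Q_q^\times$, so
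\begin{equation}\label{signs}
\tau(\chi_0\otimes w)=\chi_0\otimes\phi_qw,\qquad \tau(\chi_1\otimes w)=-\chi_1\otimes\phi_qw .
\end{equation}
Thus each summand has one eigenline of each sign. The last assertion follows because the pairing between the summands is perfect and $\tau$-invariant.

(b) Since $p\nmid\ell(\ell^2-1)$, the space $H^1(K_\ell,\F)$ is spanned by an unramified character and $H^1(K_\ell,\F(1))$ by the Kummer class of $\ell$. Both lines are isotropic, since each comes from a line in $W$. The two generators are fixed by $\tau$ for the standard action on $\F$ and $\F(1)$. Over $\Q_\ell$, the module $W$ is the twist of $\F\oplus\F(1)$ by the unramified character $\phi_\ell\mapsto\epsilon_\ell$, so $\tau$ acts as $\epsilon_\ell$.
\end{proof}

\subsection{Selmer structures}

\begin{definition}
The \textbf{Selmer group} $\Sel_m(c)$ consists of the classes $x\in H^1(K,W)$ such that, for every prime $q$,
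$$\loc_qx\in\begin{cases}H^1_\tr(K_q,W)&\text{if }q\mid c,\\ H^1_\ord(K_q,W)&\text{if }q\mid m,\\ \cL_f(K_q)&\text{otherwise.}\end{cases}$$
We write $\Sel_m^\ell(c)$ for the group obtained by omitting the condition at a prime $\ell$.
\end{definition}

These groups are finite and $\tau$-stable, and $\Sel_1(1)=\Sel_\BK(K,W)$. We use global duality in two forms. The first is the reciprocity law of class field theory:
\begin{equation}\label{sum}
\sum_q\langle x,x'\rangle_q=0\qquad\text{for all }x,x'\in H^1(K,W).
\end{equation}
The second is the theorem of Poitou and Tate \cite[Theorem 1.7.3]{Rub}. Since all our local conditions are Lagrangian, it says that
\begin{equation}\label{PT}
\loc_\ell\bigl(\Sel^\ell_m(c)\bigr)\text{ is Lagrangian in }H^1(K_\ell,W).
\end{equation}

\subsection{Choosing primes}

\begin{lemma}\label{cheb}
Let $x,x'\in H^1(K,W)$ be non-zero eigenclasses, not necessarily distinct.
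\begin{enumerate}[label=\textup{(\alph*)}]
\item Infinitely many Kolyvagin primes $q$ satisfy $\loc_qx\neq0$ and $\loc_qx'\neq0$.
\item Infinitely many admissible primes $\ell$ satisfy $\loc_\ell x\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the image of $G_\Q$ in $\GL(W)$. It contains $\SL_2(\F_p)$ by \ref{H4}. It also contains the scalars $\F_p^\times$. Indeed, by \ref{H8} the group $I_p$ acts on $W\otimes\overline\F$ as $\psi\oplus\psi^p$ with $\psi^{p^2-1}=1$, so for $t\in I_p$ the element $t^{p+1}$ acts as the scalar $\det(t)$.

Let $F$ be the compositum of $K$ and the field cut out by $W$. Since $(D_K,Np)=1$, we have $\Gal(F/\Q)=\Gal(K/\Q)\times G$. As $-1\in G$, the group $H^1(F/K,W)$ is zero. Hence $x$ restricts to a non-zero $G_K$-equivariant homomorphism $G_F\to W$, whose image spans $W$ by irreducibility.

Let $\gamma\in G_\Q\setminus G_K$ have the sign $\epsilon$ of $x$ as an eigenvalue on $W$, and let $\mu$ be a non-zero linear form on $W$ with $\mu\gamma=\epsilon\mu$. Represent $x$ by a cocycle. For $h\in G_F$ we have $x(\gamma h\gamma^{-1})=\epsilon\gamma x(h)$, and therefore
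$$\mu\bigl(x((h\gamma)^2)\bigr)=2\mu(x(h))+\mu(x(\gamma^2)).$$
This is non-zero for all $h$ outside at most one coset of a subgroup of index at least $p$. Fix such an $h$. By Chebotarev's theorem, infinitely many primes $q$ have Frobenius $h\gamma$ in a finite Galois extension of $\Q$ that contains $F$ and through which $x$ factors. Such a $q$ is inert, and $\phi_q$ acts on $W$ as $\gamma$. Moreover $\loc_qx\neq0$, because $\mu$ kills $(\phi_q^2-1)W$ but not $x(\phi_q^2)$.

For (a), let $\gamma$ be a complex conjugation. Two cosets of index at least $p$ do not cover $G_F$, so one $h$ serves for both $x$ and $x'$. For (b), let $\gamma$ act as $\epsilon\diag(1,4)\in\F_p^\times\SL_2(\F_p)$, and note that $4^2\neq1$ in $\F_p$.
\end{proof}

\section{Shimura curves}\label{sec:shimura}

\subsection{Level raising}

\begin{theorem}\label{raise}
For every $m$ there is a newform $f_m\in S_k(\Gamma_0(Nm))$, with $f_1=f$, such that $T_{f_m}/\varpi T_{f_m}\cong W$ and $a_q(f_m)\equiv a_q(f)\bmod\varpi$ for all primes $q\nmid m$.
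\end{theorem}

\begin{proof}
This goes back to Diamond and Taylor \cite{DT}. In the present form it follows by adding one prime at a time, using \cite[Theorem 2.9]{Wang} and \cite[Theorem 6.3]{Chi} alternately.
\end{proof}

Admissible primes are not congruent to $\pm1$ modulo $p$. So, by Assumption \ref{ass}, each $f_m$ satisfies hypothesis $(\mathrm{CR}^\star)$ of \cite{Wang} for the factorization $N^+\cdot N^-m$ of its level. The results that we quote from \cite{Wang} hold under that hypothesis, which does not include ordinarity.

\begin{lemma}\label{compare}
Let $g=f_m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\cL_g(K_q)=H^1_\ord(K_q,W)$ if $q\mid m$, and $\cL_g(K_q)=\cL_f(K_q)$ if $q\nmid m$. Consequently $\Sel_m(1)\cong\Sel_\BK(K,A_g)[\varpi]$.
\item Let $v\nmid N^-m$ be a prime of $K$ and $L/K_v$ a finite unramified extension. A class of $H^1(K_v,W)$ whose restriction lies in $\cL_g(L)$ belongs to $\cL_g(K_v)$.
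\end{enumerate}
\end{lemma}

\begin{proof}
For $q\mid Nm$, the restriction of $T_g$ to $G_{\Q_q}$ is a ramified extension \cite{Car}
\begin{equation}\label{steinberg}
0\to\cO(1)\otimes\delta_q\to T_g\to\cO\otimes\delta_q\to0,
\end{equation}
where $\delta_q$ is unramified and $\delta_q(\phi_q)=q^{1-k/2}a_q(g)=\pm1$. Let $v$ be a prime of $K$ above a prime $q$, and let $L/K_v$ be finite and unramified.

Suppose that $q\nmid pN^-m$. The map $T_g^{I_v}\to W^{I_v}$ is surjective; for $q\mid N^+$ this follows from \eqref{steinberg} and \ref{H5}. So $H^1(I_v,T_g)$ is torsion-free, $H^1_\fin(L,T_g)=H^1_\unr(L,T_g)$ and $\cL_g(L)=H^1_\unr(L,W)$. This gives (a) and (b) at $q$.

Suppose that $q\mid N^-m$, so that $\delta_q$ is trivial on $G_{K_q}$. Since $V_g^{I_q}=E(1)$ over $K_q$, we have $H^1_\fin(K_q,V_g)=0$. So $H^1_\fin(K_q,T_g)$ is torsion, and it maps to zero in the torsion-free group $H^1(K_q,\cO)$. Hence $\cL_g(K_q)$ lies in the image of $H^1(K_q,W')$, where $W'\subset W$ is the reduction of the submodule in \eqref{steinberg}. This image is isotropic and $\cL_g(K_q)$ is Lagrangian, so they are equal. The line $W'$ depends only on $W$. If $W$ is ramified at $q$, it is $W^{I_q}$. Otherwise $q^2\not\equiv1\bmod p$, and it is the $q^2$-eigenline of $\phi_q^2$. This gives (a) at $q$.

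Suppose that $q=p$. Since $k<p-1$, Fontaine--Laffaille theory applies to $T_g$. Let $D$ be the Fontaine--Laffaille module of $W$ and $\F_L$ the residue field of $L$. By \ref{H8} we have $H^0(L,W)=0$. Then \cite[Lemma 4.5]{BK}, reduced modulo $\varpi$, gives an exact sequence
$$0\to\F_L\otimes_{\F_p}\Fil^0D\xrightarrow{1-\varphi_0}\F_L\otimes_{\F_p}D\to\cL_g(L)\to0,$$
natural in $L$. It identifies $\cL_g(L)$ with the extensions of $\F$ by $W$ that come from Fontaine--Laffaille modules. This description does not involve $g$, which gives (a). The first term is free over $\F_p[\Gal(L/\Q_p)]$ by the normal basis theorem, so the sequence stays exact on taking invariants. Thus every invariant element of $\cL_g(L)$ comes from $\cL_g(\Q_p)$. Restriction to $L$ is injective, and (b) follows.

Finally, the isomorphism in (a) holds because $H^0(K,W)=0$.
\end{proof}

\subsection{Indefinite case: Heegner cycles}

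Let $\nu(m)$ be even, and put $T=T_{f_m}$. The Kuga--Sato variety over the Shimura curve of level $N^+$ and discriminant $N^-m$ carries a Heegner cycle of conductor $c$ \cite{Nek,Bes,Wang}. We denote its Abel--Jacobi image by
$$y_m(c)\in H^1(K[c],T).$$
The CM points are chosen compatibly as $c$ varies. As in \cite[\S3.3]{DR}, each of the $k/2-1$ factors of the cycle is divided by $c$; this accounts for the power of $q$ in (E2) below. We need the following standard properties, in which $q\nmid c$ is a Kolyvagin prime and $\sigma_q\in I_q$ is a fixed lift of a generator of $\Gal(L_q/K_q)$.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $y_m(c)\in\Sel_\BK(K[c],T)$.
\item\label{E2} $\sum_{i=0}^q\sigma_q^i\,y_m(cq)=q^{1-k/2}a_q(f_m)\,y_m(c)$ in $H^1(K[cq],T)$.
\item\label{E3} At every prime $w\mid q$ of $K[cq]$ we have $\loc_wy_m(cq)=\phi_q\loc_wy_m(c)$ in the group $H^1_\unr(K[cq]_w,T)=T/(\phi_q^2-1)T$.
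\end{enumerate}
For \ref{E1} see \cite[Theorem 3.1]{Nek2}; away from $p$ it is automatic, because the local cohomology of $V_{f_m}$ vanishes. For the Euler system relations \ref{E2} and \ref{E3} see \cite[\S6]{Nek} and \cite[\S5]{EV}.

\subsection{Definite case: theta elements}

Let $\nu(n)$ be odd. Let $\xi_n$ be the Jacquet--Langlands transfer of $f_n$ to the definite quaternion algebra of discriminant $N^-n$. It takes values in $\Sym^{k-2}\cO^2$, and we scale it to be non-zero modulo $\varpi$. Its values on the $\cG_c$-orbit of a Gross point of conductor $c$ define the theta element of Chida and Hsieh (\cite{CH}, \cite[\S3]{Wang}), which we write as
$$\sum_{s\in\cG_c}\theta_{n,c}(s)\,s\in\cO[\cG_c].$$
We extend the coefficient function $\theta_{n,c}$ linearly to $\Z[\cG_c]$, and we put $\Theta_n:=\sum_{s\in\cG_1}\theta_{n,1}(s)$.

\section{Periods of modular forms}\label{sec:periods}

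We write $a\sim b$ if $a$ and $b$ differ by a $p$-adic unit. For a cusp form $h$ on $\Gamma_0(M)$, let $\omega_h=\omega_h^++\omega_h^-$ be the Eichler--Shimura class of $h(z)(zX+Y)^{k-2}dz$, with no factor $2\pi i$. If $h$ is a newform, its canonical periods $\Omega_h^\pm$ are defined up to units by asking that $\omega_h^\pm/\Omega_h^\pm$ be a primitive element of the lattice given by $H^1(\Gamma_0(M),\Sym^{k-2}\cO^2)$. The period of sign $(-1)^{k/2-1}$ is denoted by $\Omega_h$.

For $g=f_n$ and $q\mid Nn$, let $t_g(q)$ be the largest $t\geq0$ such that $T_g/\varpi^tT_g$ is unramified at $q$.

\begin{theorem}\label{periods}
Let $\nu(n)$ be odd and $g=f_n$. Let $\eta_g$ generate the congruence ideal of $g$ in $S_k(\Gamma_0(Nn))$, let $\langle g,g\rangle$ be its Petersson norm, and let $\langle\xi_n,\xi_n\rangle$ be the self-pairing of $\xi_n$ defined in \cite[\S2.2]{Wang}. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
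\item $\Theta_n^2\sim L(g/K,k/2)\,\langle\xi_n,\xi_n\rangle\big/\bigl(\pi^k\langle g,g\rangle\bigr)$;
\item $\langle g,g\rangle\sim\eta_g\,\Omega_g^+\Omega_g^-$;
\item $v_\varpi\bigl(\eta_g/\langle\xi_n,\xi_n\rangle\bigr)=\sum_{q\mid N^-n}t_g(q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is the special value formula of \cite{CH}, in the form \cite[Theorem 3.1]{Wang}. The omitted constants are units because $p>k$ and $p\nmid6D_K$. Part (b) is Hida's formula \cite{Hi}, combined with the freeness theorem of \cite{FJ}. Part (c) is \cite[Proposition 3.2]{Wang}, which rests on \cite[Theorem 1.1]{KO}.
\end{proof}

\begin{lemma}\label{value}
If $\nu(n)$ is odd and $g=f_n$, then
$$2v_\varpi(\Theta_n)=v_\varpi\left(\frac{L(g,k/2)\,L(g^K,k/2)}{(2\pi i)^k\,\Omega_g\Omega_{g^K}}\right)-\sum_{q\mid N^-n}t_g(q).$$
\end{lemma}

\begin{proof}
By Theorem \ref{periods} it is enough to show that $\Omega_{g^K}^\pm\sim\Omega_g^\mp$. We argue as Skinner and Zhang do in weight two \cite[\S9]{SZ}. The twisting operator
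$$R:=\sum_{a\bmod D_K}\epsilon_K(a)\begin{pmatrix}1&a/D_K\\0&1\end{pmatrix}$$
maps cohomology of level $Nn$ or $NnD_K^2$ to cohomology of level $NnD_K^2$. It preserves integrality because $p\nmid D_K$, and it exchanges the signs because $\epsilon_K$ is odd. Put $u=\omega_g^\mp/\Omega_g^\mp$. Up to Gauss sums, which are units, we have $Ru=\omega_{g^K}^\pm/\Omega_g^\mp$ and $R^2u=\omega_{g'}^\mp/\Omega_g^\mp$, where $g'$ is $g$ with its Euler factors at $D_K$ removed.

Ihara's lemma \cite[Proposition 1.4]{DFG} says that removing Euler factors at primes other than $p$ preserves primitivity, provided that the level is prime to $p$, that $p>k$ and that $W$ is irreducible. So $R^2u$ is primitive. (For even $D_K$ one also restricts to a subgroup of $2$-power index, which preserves primitivity.) Hence $Ru$ is primitive, as required.
\end{proof}

\section{Kolyvagin classes}\label{sec:classes}

\subsection{Definition and local properties}

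Fix a set $S\subset G_K$ of representatives for $\cG_1$, and put
$$D_q:=\sum_{i=1}^qi\sigma_q^i,\qquad P_c:=\sum_{s\in S}s\prod_{q\mid c}D_q\in\Z[\cG_c].$$
(The sum over $\cG_c$ in \cite[\S5.1]{DR} is to be read in this usual way.) The $\sigma_q$ with $q\mid c$ generate $\Gal(K[c]/K[1])$, and in $\Z[\cG_c]$ we have
\begin{equation}\label{telescope}
(\sigma_q-1)D_q=q+1-\sum_{i=0}^q\sigma_q^i .
\end{equation}
Let $\nu(m)$ be even. By \ref{E2} and \eqref{telescope}, the reduction of $P_cy_m(c)$ modulo $\varpi$ is fixed by $\cG_c$. Since $W$ is absolutely irreducible over $K$ and $\cG_c$ is abelian, $H^0(K[c],W)=0$. The reduction is therefore the restriction of a unique \textbf{Kolyvagin class}
$$\kappa_m(c)\in H^1(K,W).$$
The classes $\kappa_f(M,c)$ are defined in the same way modulo $\varpi^M$, for $m=1$, whenever $\varpi^M$ divides $q+1$ and $a_q(f)$ for all $q\mid c$. Thus $\kappa_1(c)=\kappa_f(1,c)$.

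The next lemma is Kolyvagin's; compare \cite[\S10]{Nek} and \cite[\S1.7]{How}.

\begin{lemma}\label{KS}
Let $\nu(m)$ be even.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\kappa_m(c)\in\Sel_m(c)$.
\item Let $q\nmid c$ be a Kolyvagin prime and $\epsilon$ a sign. If $\loc_q\kappa_m(c)^\epsilon\neq0$, then $\loc_q\kappa_m(cq)^{-\epsilon}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The extension $K[c]/K$ is unramified outside $c$ and split at $N^-m$. So the conditions away from $c$ follow from \ref{E1} and Lemma \ref{compare}. Let $w$ be a prime of $K[c]$ above $q\mid c$. All conjugates of $y_m(c)$ are unramified at $w$. Inertia acts trivially on $H^1_\unr(K[c]_w,W)$, so $D_q$ acts on it as $q(q+1)/2=0$. Hence $\kappa_m(c)$ vanishes over $K[c]_w\subset L_q$.

(b) Put $T=T_{f_m}$, $\sigma=\sigma_q$, $\phi=\phi_q$ and $a=q^{1-k/2}a_q(f_m)$. Represent $P_cy_m(c)$ and $P_cy_m(cq)$ by cocycles $z$ and $z'$ on $G_{K[cq]}$. They vanish on inertia at $q$, and their classes satisfy \ref{E2} and \ref{E3} by linearity. Writing $\partial t$ for the coboundary of $t$, we have
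\begin{equation}\label{norm}
\sum_{i=0}^q\sigma^iz'=az+\partial t\qquad\text{for some }t\in T.
\end{equation}
We compute $t$ modulo $\varpi$ in two ways.

First, let $\Phi\in G_{K[cq]}$ be a Frobenius at the chosen place above $q$. It acts on $T$ as $\phi^2$. Evaluating \eqref{norm} at $\Phi$ gives $(q+1)z'(\Phi)=az(\Phi)+(\phi^2-1)t$. By \ref{E3}, $z'(\Phi)=\phi z(\Phi)+(\phi^2-1)t'$ for some $t'\in T$. The relation $\phi^2-a\phi+q=0$ gives $(q+1)\phi-a=q\phi^{-1}(\phi^2-1)$, and $\phi^2-1$ is injective on $T$ by Deligne's bound. Therefore
$$t=q\phi^{-1}z(\Phi)+(q+1)t'\equiv-\phi z(\Phi)\bmod\varpi .$$

Second, represent $\kappa_m(cq)$ by a cocycle $\kappa'$ on $G_K$ that extends $D_qz'\bmod\varpi$. The cocycle identity gives $(\sigma-1)\kappa'=\partial(\kappa'(\sigma))$, and likewise $\sigma^{q+1}z'=z'$. So \eqref{telescope} and \eqref{norm} show that $\partial(\kappa'(\sigma))\equiv-\partial t$ on $G_{K[cq]}$. Since $H^0(K[cq],W)=0$, we get $\kappa'(\sigma)\equiv-t\equiv\phi z(\Phi)$.

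Normalize the characters in \eqref{signs} by $\chi_0(\Phi)=\chi_1(\sigma)=1$. In view of (a), we have shown that
$$\loc_q\kappa_m(c)=\chi_0\otimes z(\Phi),\qquad\loc_q\kappa_m(cq)=\chi_1\otimes\phi z(\Phi).$$
The assertion now follows from \eqref{signs}.
\end{proof}

\subsection{Reciprocity laws}

\begin{theorem}\label{rec}
Let $\nu(m)$ be even and $\nu(n)$ odd, and suppose that $m=n\ell$ or $n=m\ell$ for an admissible prime $\ell$. For every $c$ there are a prime $w\mid\ell$ of $K[c]$ and a non-zero class $e$ in $H^1(K[c]_w,W)=H^1(K_\ell,W)$ such that
$$\loc_w\bigl(s\,y_m(c)\bmod\varpi\bigr)=\theta_{n,c}(s)\,e\qquad\text{for all }s\in\cG_c.$$
\end{theorem}

\begin{proof}
These are the first ($m=n\ell$) and second ($n=m\ell$) reciprocity laws of \cite[\S3]{Wang}, written coefficient by coefficient; see also \cite[\S2]{LPV}. The first originates in \cite{Chi}. It computes the localization modulo $H^1_\unr$, which suffices because the localization lies in $H^1_\ord$ by \ref{E1} and Lemma \ref{compare}.
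\end{proof}

For $\nu(n)$ odd, put $\lambda_n(c):=\theta_{n,c}(P_c)\bmod\varpi$. In particular $\lambda_n(1)=\Theta_n\bmod\varpi$. For $m,n,\ell$ as in Theorem \ref{rec}, linearity gives $\loc_\ell\kappa_m(c)=\lambda_n(c)e$, and so
\begin{equation}\label{link}
\loc_\ell\kappa_m(c)\neq0\iff\lambda_n(c)\neq0 .
\end{equation}

\section{Proof of Kolyvagin's conjecture}\label{sec:proof}

\subsection{Raising the level}

\begin{lemma}\label{kill}
There is an $n$ with $\nu(n)=r$ and $\Sel_n(1)=0$.
\end{lemma}

\begin{proof}
Suppose that $\Sel_m(1)\neq0$, and let $x$ be a non-zero eigenclass in it. By Lemma \ref{cheb} there is an admissible prime $\ell\nmid m$ such that $\loc_\ell x$ spans $H^1_\unr(K_\ell,W)$. For $x'\in\Sel_{m\ell}(1)$, formula \eqref{sum} reduces to $\langle x,x'\rangle_\ell=0$, so $\loc_\ell x'=0$ by Lemma \ref{local}(b). Hence $\Sel_{m\ell}(1)$ is the kernel of $\loc_\ell$ on $\Sel_m(1)$, which has codimension one. Start from $m=1$ and repeat $r$ times.
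\end{proof}

\subsection{Selmer rank zero}

For a newform $h$ and a prime $q\neq p$, let $C_q(h)$ be the quotient of $A_h^{I_q}$ by its maximal divisible submodule. The Tamagawa exponent $e_q(h)$ is the $\cO$-length of
$$H^1_\unr(\Q_q,A_h)/H^1_\fin(\Q_q,A_h)\cong C_q(h)/(\phi_q-1)C_q(h);$$
see \cite[Lemma 1.3.5]{Rub}.

\begin{theorem}[Wan]\label{wan}
Let $h\in S_k(\Gamma_0(M))$ be a newform with $k<p$ and $p\nmid M$. Suppose that its residual representation is irreducible over $\Q_p$, that $\rho_h(G_\Q)$ contains a conjugate of $\SL_2(\Z_p)$, and that $a_q(h)=-q^{k/2-1}$ for some prime $q\parallel M$. If $\Sel_\BK(\Q,A_h)=0$, then $L(h,k/2)\neq0$ and
$$v_\varpi\left(\frac{L(h,k/2)}{(2\pi i)^{k/2}\,\Omega_h}\right)=\sum_{q\mid M}e_q(h).$$
\end{theorem}

\begin{proof}
See \cite[Corollaries 3.34 and 3.35]{Wan}. The Tamagawa factor at $p$ is trivial because $k<p$ \cite[Theorem 4.1]{BK}.
\end{proof}

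We quote this result in the form in which \cite{DR} uses it. The preprint \cite{Wan} has since been incorporated into \cite{FW}. Castella, Liu and Wan \cite{CLW} give another proof of the formula for $p$-regular forms of square-free level, but their statement does not cover the twist $g^K$ below.

\begin{proposition}\label{zero}
If $\Sel_n(1)=0$, then $\nu(n)$ is odd and $\lambda_n(1)\neq0$.
\end{proposition}

\begin{proof}
Put $g=f_n$, and let $h$ be $g$ or $g^K$. By Lemma \ref{compare}, $\Sel_\BK(K,A_g)=0$. Restriction embeds $\Sel_\BK(\Q,A_h)$ in this group because $p$ is odd, so $\Sel_\BK(\Q,A_h)=0$.

The other hypotheses of Theorem \ref{wan} also hold for $h$. Local irreducibility follows from \ref{H8}. The reduction of $\rho_h(G_K)$ contains $\SL_2(\F_p)$, and for $p\geq7$ a closed subgroup of $\GL_2(\cO)$ with this property contains a conjugate of $\SL_2(\Z_p)$ \cite[Main Theorem]{Man}. For $q\mid N$, the numbers $a_q(g)$ and $a_q(f)$ are congruent and lie in $\{\pm q^{k/2-1}\}$, so they are equal. As $a_q(g^K)=\epsilon_K(q)a_q(g)$, hypothesis \ref{H9} supplies the required prime for both forms.

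It follows that $L(g/K,k/2)=L(g,k/2)L(g^K,k/2)\neq0$. The sign in the functional equation of $L(g/K,s)$ is $-(-1)^{\nu(N^-n)}$. So $\nu(n)$ is odd, by \ref{H2}.

We now add up the Tamagawa exponents. If $q\mid D_K$, then $A_{g^K}^{I_q}=0$. If $q\mid Nn$, then \eqref{steinberg} shows that $C_q(g)$ and $C_q(g^K)$ are isomorphic to $\cO/\varpi^{t_g(q)}$, with $\phi_q$ acting as $\delta_q(\phi_q)$ and $\epsilon_K(q)\delta_q(\phi_q)$ respectively. For $q\mid N^+$ we have $t_g(q)=0$ by \ref{H5}. For $q\mid N^-n$ the two signs are opposite, so $e_q(g)+e_q(g^K)=t_g(q)$. Theorem \ref{wan} and Lemma \ref{value} now give $v_\varpi(\Theta_n)=0$.
\end{proof}

\subsection{Non-vanishing at an admissible prime}

\begin{proposition}\label{key}
Let $\nu(m)$ be even, and let $\ell$ be any admissible prime. If $\kappa_m(c)\neq0$, then $\loc_\ell\kappa_m(c')\neq0$ for some square-free product $c'$ of at most $\nu(c)+2$ Kolyvagin primes.
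\end{proposition}

\begin{proof}
Put $\epsilon=\epsilon_\ell$ and $\kappa=\kappa_m$. We first arrange that $\kappa(c)^{-\epsilon}\neq0$. If this fails, then $\kappa(c)^\epsilon\neq0$, and Lemma \ref{cheb} gives a Kolyvagin prime $q_0\nmid c$ with $\loc_{q_0}\kappa(c)^\epsilon\neq0$. Then $\kappa(cq_0)^{-\epsilon}\neq0$ by Lemma \ref{KS}(b), and we replace $c$ by $cq_0$.

Since $H^1(K_\ell,W)\neq0$, statement \eqref{PT} gives a class $x\in\Sel_m^\ell(c)$ with $\loc_\ell x\neq0$. By Lemma \ref{local}(b), $x^\epsilon$ has the same localization at $\ell$. So we may take $x$ to be a non-zero eigenclass of sign $\epsilon$. By Lemma \ref{cheb}, there is a Kolyvagin prime $q\nmid c$ with
$$\loc_qx\neq0,\qquad\loc_q\kappa(c)^{-\epsilon}\neq0.$$
The class $\loc_qx$ is unramified. By Lemma \ref{KS}, the class $\loc_q\kappa(cq)^\epsilon$ is a non-zero element of $H^1_\tr(K_q,W)$. Both have sign $\epsilon$, so Lemma \ref{local}(a) gives
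$$\langle x,\kappa(cq)\rangle_q=\langle x,\kappa(cq)^\epsilon\rangle_q\neq0.$$
At every prime other than $q$ and $\ell$, the classes $x$ and $\kappa(cq)$ lie in the same Lagrangian subspace. Hence \eqref{sum} forces $\langle x,\kappa(cq)\rangle_\ell\neq0$, and we take $c'=cq$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=\ell_1\cdots\ell_r$ be as in Lemma \ref{kill}, and put $n_j=\ell_1\cdots\ell_j$. By Proposition \ref{zero}, $r$ is odd and $\lambda_{n_r}(1)\neq0$. So $\kappa_{n_{r-1}}(1)\neq0$ by \eqref{link}.

Suppose that $j\geq2$ is even and $\kappa_{n_j}(c)\neq0$. Proposition \ref{key} gives a $c'$ with $\nu(c')\leq\nu(c)+2$ and $\loc_{\ell_j}\kappa_{n_j}(c')\neq0$. Applying \eqref{link} at $\ell_j$ and then at $\ell_{j-1}$, we obtain
$$\lambda_{n_{j-1}}(c')\neq0,\qquad\text{and hence}\qquad\kappa_{n_{j-2}}(c')\neq0 .$$
After $(r-1)/2$ such steps we reach $n_0=1$. This yields a $c$ with $\nu(c)\leq r-1$ and $\kappa_f(1,c)=\kappa_1(c)\neq0$.
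\end{proof}

\end{document}
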